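# Nearly Metric-Invariant Countermeasures for Information Leakage under Arbitrary Hard Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khouzani and Malacaria found a channel that minimises leakage for all entropies at once when the number of secrets sharing an output is capped, and showed that for other constraints no such channel need exist. We prove that metric invariance holds for *every* hard constraint up to an absolute constant. For any prior and any set of permitted secret–output pairs, one channel is within 12 bits of the optimum for the Arimoto–Rényi entropies of all orders $\alpha\in[0,\infty]$. The same is true of Sibson's family, which contains mutual information and maximal leakage. A second channel is within a factor of 8 of the optimum for guesswork and for the success probability with any number of guesses. For the class of all symmetric gain functions on $n$ secrets, we show that the best possible factor is $\Theta(\log n/\log\log n)$.

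## I. Introduction

A system that handles a secret usually has some freedom in what it shows to the outside world, and its designer would like to use that freedom to leak as little as possible. Take a server that may pad each encrypted file by up to ten per cent. Every file has a set of permitted lengths, these sets overlap irregularly, and the server must choose a distribution on each. Reporting a location within a given radius, or answering before a deadline, poses the same kind of problem. Restrictions of this type are called *hard constraints*.

The best choice depends on how leakage is measured. Each measure models a different attacker, and the designer seldom knows which one will turn up. Khouzani and Malacaria [1] therefore asked for *metric-invariant* channels, which are optimal for all measures together. They constructed one for a cap on the size of the pre-images. They also gave a four-secret example with no such channel, and proposed robustness under more general constraints as future work.

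Choosing the wrong measure can be expensive. With $n$ secrets, a Shannon-optimal channel can give away about $\frac13\log n$ avoidable bits of min-entropy. A min-entropy-optimal channel can give away about $\frac12\log n$ avoidable bits of Shannon entropy (Section V). We show that a suitable channel avoids all such losses at once, up to a constant that depends on nothing in the instance.

***Road-map and Contributions:*** Section II sets up the problem and treats one Rényi order at a time. Section III proves the main result, Theorem 1, by assigning each secret a Rényi order of its own. It then shows that the result fails for Hayashi's conditional entropy and for expected-cost constraints. Section IV treats guessing adversaries and general symmetric gains, and Section V gives examples. The table lists the worst-case loss of the best single channel under hard constraints.

| Family of measures | Loss | Result |
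|---|---|---|
| Arimoto, all orders; or Sibson, all orders | at most 12 bits | Theorem 1 |
| All $l$-guess success probabilities, and guesswork | factor at most 8 | Theorem 2 |
| All symmetric gain functions | factor $\Theta(\log n/\log\log n)$ | Theorem 3 |
| Hayashi, all orders | $\Theta(\log n)$ bits | Proposition 3 |

***Literature Review:*** For one fixed measure, leakage-minimal design is a convex problem [2]. Exact invariance was studied in [1], [2], and in the language of probability updating by van Ommen et al. [3], who showed that it is particular to graph and matroid constraints. Liao et al. [4] proved that under hard distortion one mechanism minimises *maximal* $\alpha$-leakage for all $\alpha>1$. That measure is a capacity and does not depend on the prior probabilities, which are part of the problem here. For padding, Reed and Reiter [5] minimise Shannon leakage. Simon et al. [6] minimise min-entropy leakage and then reduce Shannon leakage heuristically. We know of no earlier constant guarantee over all orders for general constraints.

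Several of our tools come from elsewhere. The single-order problem is $\alpha$-fair allocation [7]. At order one it is the entropy of a convex corner [8], and the form of its solution appears in [4]. Greedy set cover is near-optimal for Shannon entropy [9] and for other power means [10], but loses a logarithmic factor at the end that corresponds to min-entropy. The doubling in Theorem 2 follows the idea behind $K$-divisibility [11] and the simultaneous approximation of Goel and Post [12]. Finally, every symmetric norm is within $O(\log n)$ of an ordered norm (see [13]). With Theorem 2, this would give $O(\log n)$ in Theorem 3. The sharp bound needs a different argument.

## II. Model

Logarithms are to base 2. For a distribution $\mu$ and a positive function $u$, let $M_s(u;\mu)=(\mathbb E_\mu u^s)^{1/s}$, with the geometric mean at $s=0$. This mean is non-decreasing in $s$ and in $u$. For a vector $v$ and a set $A$, we write $v(A)=\sum_{x\in A}v(x)$.

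The secret $X$ takes values in a set $\mathcal X$ of size $n$ and has a known prior $p>0$. Each output $y$ in a finite set $\mathcal Y$ is permitted for a given set $S_y\subseteq\mathcal X$ of secrets. We assume that $N(x)=\{y:x\in S_y\}$ is non-empty for every $x$, and nothing else. The constraint of [1] is the case in which the $S_y$ are all subsets of a given size.

We identify a channel with the joint distribution $P(x,y)=p(x)P(y|x)$ and write $P_y$ for the column $P(\cdot,y)$. A channel is *feasible* if each $P_y$ is supported on $S_y$. The feasible channels form a compact polytope.

Fix positive weights $\sigma$ on $\mathcal X$ and define
$$L_\alpha(P)=\frac{\alpha}{\alpha-1}\log\sum_y\Big(\sum_x\sigma(x)^{1-\alpha}P(x,y)^\alpha\Big)^{1/\alpha},$$
taking limits at $\alpha=0,1,\infty$. Two choices of $\sigma$ matter most.

- For $\sigma\equiv1$, $-L_\alpha$ is Arimoto's conditional entropy $H_\alpha(X|Y)$ [14]. Orders $1$ and $\infty$ give Shannon entropy and min-entropy.
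- For $\sigma=p$, $L_\alpha$ is Sibson's information [15]. Orders $1$ and $\infty$ give mutual information and maximal leakage [16].

In both cases the leakage that $P$ could have avoided is its *regret*,
$$R_\alpha(P)=L_\alpha(P)-\inf_{P'\text{ feasible}}L_\alpha(P').$$

> **Given:** the prior $p$, the sets $S_y$ and the weights $\sigma$.
>
> **Goal:** one feasible $P$ for which $R_\alpha(P)$ is small at every $\alpha\in[0,\infty]$.

### A. Basic properties of the single-order problem

For $0<\alpha<\infty$ we use Sibson's identity [15],
$$L_\alpha(P)=\min_r\ \log M_{\alpha-1}\Big(\frac{P(x,y)}{\sigma(x)r(y)};\,P\Big).\tag{1}$$
Here $r$ ranges over distributions on $\mathcal Y$, and the ratio may be $+\infty$. The identity follows from Hölder's inequality, or from Gibbs' inequality when $\alpha=1$.

For a distribution $q$ on $\mathcal Y$, put
$$a[q](x)=q(N(x)),\qquad w[q]=\frac{p}{\sigma\,a[q]}.$$
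When $a[q]>0$, let $K_q(\cdot|x)$ be $q$ conditioned on $N(x)$. This is a feasible channel.

**Proposition 1.** *For each $\alpha\in(0,\infty)$ there is a distribution $q_\alpha$ with $a_\alpha:=a[q_\alpha]>0$ such that, with $w_\alpha=w[q_\alpha]$ and $Z_\alpha=\sum_xp\,w_\alpha^{\alpha-1}$:*

*(a) $\sum_{x\in S_y}\sigma(x)w_\alpha(x)^\alpha\le Z_\alpha$ for every $y$;*

*(b) the minimum of $L_\alpha$ over feasible channels is $\log M_{\alpha-1}(w_\alpha;p)$, attained by $K_{q_\alpha}$;*

*(c) $w_\alpha$ is continuous in $\alpha$.*

*Proof.* Over the polytope of vectors $a=a[q]$, maximise
$$U_\alpha(a)=\sum_x\sigma^{1-\alpha}p^\alpha\,\frac{a^{1-\alpha}-1}{1-\alpha},$$
where the fraction means $\ln a$ at $\alpha=1$. Each summand is strictly concave with infinite slope at zero, and the polytope contains a positive vector. So the maximiser $a_\alpha$ is unique and positive.

The gradient at $a_\alpha$ is $\sigma w_\alpha^\alpha$, and its inner product with $a_\alpha$ is $Z_\alpha$. The polytope is the convex hull of the indicators of the $S_y$. Hence (a) is the necessary and sufficient first-order condition.

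For (b), take any feasible $P$ and any $r$. Given $X=x$, the mean of order $\alpha-1$ of the ratio in (1) is at least its mean of order $-1$, which is at least $w[r](x)$. So $L_\alpha(P)\ge\min_r\log M_{\alpha-1}(w[r];p)$. This last mean is a decreasing function of $U_\alpha(a[r])$, and is therefore least at $r=q_\alpha$. For the channel $K_{q_\alpha}$ and $r=q_\alpha$, the ratio in (1) equals $w_\alpha(x)$, so the bound is attained.

For (c), $U_\alpha(a)$ is jointly upper semicontinuous, and is continuous in $\alpha$ for positive $a$. Thus every limit point of $a_\beta$ as $\beta\to\alpha$ maximises $U_\alpha$, and so equals $a_\alpha$. ∎

Define
$$f(\alpha)=\log Z_\alpha,\qquad \mu_\alpha=\frac{p\,w_\alpha^{\alpha-1}}{Z_\alpha}=\frac{\sigma a_\alpha w_\alpha^\alpha}{Z_\alpha},\qquad d_\alpha=\mathbb E_{\mu_\alpha}\log w_\alpha .$$
The distribution $\mu_\alpha$ records which secrets matter at order $\alpha$.

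**Proposition 2.** *The function $f$ is convex and continuously differentiable, with $f'(\alpha)=d_\alpha$.*

*Proof.* Average Proposition 1(a) at order $\alpha$ over $y\sim q_\beta$, and at order $\beta$ over $y\sim q_\alpha$. The results are
$$\mathbb E_{\mu_\beta}\big[w_\alpha^\alpha/w_\beta^\beta\big]\le Z_\alpha/Z_\beta,\qquad \mathbb E_{\mu_\beta}\big[w_\beta/w_\alpha\big]\le1.$$
Put $e=\mathbb E_{\mu_\beta}\log w_\alpha$. Jensen's inequality gives $\alpha e-\beta d_\beta\le f(\alpha)-f(\beta)$ and $d_\beta\le e$. Therefore $f(\alpha)\ge f(\beta)+(\alpha-\beta)d_\beta$. So $f$ has a supporting line at every $\beta$, and its slope is continuous by Proposition 1(c). ∎

## III. Analysis

Averaging $m$ of the distributions $q_\alpha$ serves those $m$ orders at a cost of $\log m$ bits. This does not give a constant, because $m$ has to grow with the instance. However, two orders need different channels only if $f$ bends between them, and then they mostly care about different secrets. We therefore choose a grid of orders according to the curvature of $f$, and divide the secrets among the grid points. At any given order, the contributions of the parts decay geometrically with their distance along the grid.

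Curvature is best measured after the change of variables
$$t=\frac{\alpha}{1+\alpha},\qquad h(t)=\frac{f(\alpha)}{1+\alpha}.$$
This sends the line $A+B\alpha$ to the line $(1-t)A+tB$. Hence $h$ is convex and continuously differentiable on $(0,1)$, and its tangents and chords correspond to those of $f$. Let
$$\Delta(t,s)=h(t)-h(s)-(t-s)h'(s)$$
be the height of $h$ at $t$ above its tangent at $s$.

**Theorem 1.** *Let the prior, the hard constraint and the weights $\sigma$ be arbitrary.*

*A. There is a feasible channel $P^*$ such that*
$$R_\alpha(P^*)\le\min\{12,\ 4+3/\alpha\}\qquad\text{for all }\alpha\in[0,\infty].$$

*B. For any $0<\alpha_-<\alpha_+<\infty$, Algorithm 1 returns a feasible channel that meets this bound on $[\alpha_-,\alpha_+]$. Any limit point of these channels as $\alpha_-\to0$ and $\alpha_+\to\infty$ satisfies A.*

> **Algorithm 1:** One channel for all orders
>
> **Input:** $p$, $(S_y)$, $\sigma$, and the values $t_-<t_+$ corresponding to $\alpha_-<\alpha_+$.
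>
> 1. Set $t_0=t_-$. While $t_j<t_+$, let $t_{j+1}$ be the first $t\in(t_j,t_+]$ with $\min\{\Delta(t,t_j),\Delta(t_j,t)\}=1$, or $t_+$ if there is none. Call the last index $m$. Write $\alpha_j,q_j,a_j,w_j,Z_j$ for the objects belonging to $t_j$.
> 2. For $j<m$, set $\theta_j=(Z_{j+1}/Z_j)^{1/(\alpha_{j+1}-\alpha_j)}$.
> 3. Let $J(x)$ be the first $j<m$ with $w_j(x)\le\theta_j$, or $m$ if there is none.
> 4. Set $\tilde q_j=\frac12q_j+\frac1{20}\sum_{1\le|s|\le5}q_{j+s}$, reading any index outside $\{0,\dots,m\}$ as $j$.
>
> **Output:** $P^*(y|x)=K_{\tilde q_{J(x)}}(y|x)$.

As a check, take $\sigma\equiv1$ and the cap $k$ of [1], with $\max p\le1/k$. Then $w_\alpha\equiv1/k$ for every $\alpha$, and $h$ is affine. The grid is one interval and $J\equiv0$. Every posterior is uniform on $k$ secrets, so the algorithm recovers the exact optimum of [1].

The proof rests on two lemmas. Let $T_j$ be the tangent to $h$ at $t_j$, and let $C_j$ be the line that agrees with $h$ at $t_j$ and $t_{j+1}$. Let $\mathcal X_j=\{x:J(x)=j\}$. Fix an order $\alpha\in[\alpha_k,\alpha_{k+1}]$, with corresponding value $t$, and put
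$$B_j=\max_y\sum_{x\in S_y\cap\mathcal X_j}\sigma(x)w_j(x)^\alpha,\qquad b_j=B_j^{1/(1+\alpha)}.$$

**Lemma 1.** *We have $b_j\le2^{C_j(t)}$ for $j\le k$, and $b_j\le2^{C_{j-1}(t)}$ for $j\ge k+1$.*

**Lemma 2.** *Step 1 terminates. There is $i\in\{k,k+1\}$ with $T_i(t)\le h(t)\le C_k(t)\le T_i(t)+1$. For $s\ge1$, whenever the chords exist,*
$$C_{k-s}(t)\le T_k(t)+1-s,\qquad C_{k+s}(t)\le T_{k+1}(t)+1-s.$$

*Proof of Lemma 1.* Let $g_j=Z_j\theta_j^{-\alpha_j}=Z_{j+1}\theta_j^{-\alpha_{j+1}}$. The chord of $f$ over $[\alpha_j,\alpha_{j+1}]$ is $\log g_j+\alpha\log\theta_j$. Hence $g_j\theta_j^\alpha=2^{(1+\alpha)C_j(t)}$.

If $j\le k$, then $\alpha\ge\alpha_j$ and $w_j\le\theta_j$ on $\mathcal X_j$. Proposition 1(a) gives $B_j\le Z_j\theta_j^{\alpha-\alpha_j}=g_j\theta_j^\alpha$.

If $j\ge k+1$, then $\alpha\le\alpha_j$ and $w_{j-1}>\theta_{j-1}$ on $\mathcal X_j$. Proposition 1(a) at order $\alpha_{j-1}$ gives $\sigma(S_y\cap\mathcal X_j)\le g_{j-1}$ for every $y$. By Hölder's inequality and Proposition 1(a) at order $\alpha_j$,
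$$B_j\le g_{j-1}^{1-\alpha/\alpha_j}Z_j^{\alpha/\alpha_j}=g_{j-1}\theta_{j-1}^\alpha.\qquad∎$$

*Proof of Lemma 2.* On every grid interval, at least one of the gaps $\Delta(t_{j+1},t_j)$ and $\Delta(t_j,t_{j+1})$ is at most 1. On every interval that does not end at $t_+$, both are at least 1. Their sum is $(t_{j+1}-t_j)(h'(t_{j+1})-h'(t_j))$, so $h'$ grows by at least 2 on each interval of the latter kind. Since $h'$ is bounded on $[t_-,t_+]$, Step 1 terminates.

Each of the affine functions $C_k-T_k$ and $C_k-T_{k+1}$ vanishes at one end of $[t_k,t_{k+1}]$. Their values at the opposite ends are the two gaps. So one of them is at most 1 on the whole interval, which determines $i$. The inequalities $T_i\le h\le C_k$ follow from convexity.

For $j<k$ we have $t\ge t_{j+1}$, so $C_j(t)\le T_{j+1}(t)$. Also $T_{j+1}-T_j$ is non-decreasing and is at least 1 at $t_{j+1}$, so $T_j(t)\le T_{j+1}(t)-1$. Chaining these inequalities gives the bound on $C_{k-s}$. Symmetrically, $C_j(t)\le T_j(t)$ for $j>k$, and $T_{j+1}(t)\le T_j(t)-1$ for $k<j<m-1$. This gives the bound on $C_{k+s}$. ∎

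*Proof of Theorem 1.* The output is feasible because $a[\tilde q_j]>0$. Together, the lemmas give, for $s\ge1$,
$$b_k,\,b_{k+1}\le2^{T_i(t)+1},\qquad b_{k-s}\le2^{T_k(t)+1-s},\qquad b_{k+1+s}\le2^{T_{k+1}(t)+1-s}.\tag{2}$$

Let $c$ be any distribution on $\{0,\dots,m\}$. It is used only in the analysis, so it may depend on $\alpha$. With $r=\sum_jc_j\tilde q_j$, the ratio in (1) for $P^*$ is at most
$$u(x):=w[\tilde q_{J(x)}](x)/c_{J(x)}.$$
By Proposition 1(b) and the definition of $\mu_\alpha$,
$$R_\alpha(P^*)\le\log\frac{M_{\alpha-1}(u;p)}{M_{\alpha-1}(w_\alpha;p)}=\log M_{\alpha-1}(u/w_\alpha;\mu_\alpha).\tag{3}$$

(I): *The bound $4+3/\alpha$.* Let $b=\sum_jb_j$. Tangents lie below $h$, so (2) gives $b\le8\cdot2^{h(t)}$. Equivalently, $b^{1+\alpha}\le8^{1+\alpha}Z_\alpha$.

Choose $c_j=b_j/b$, which is positive whenever $\mathcal X_j$ is non-empty. On $\mathcal X_j$ we have $u\le2w_j/c_j$. Summing over the non-empty parts,
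$$\sum_x\sigma a_\alpha u^\alpha=\sum_yq_\alpha(y)\sum_{x\in S_y}\sigma u^\alpha\le2^\alpha\sum_jc_j^{-\alpha}B_j=2^\alpha b^{1+\alpha}.$$
Now raise the order of the last mean in (3) from $\alpha-1$ to $\alpha$, which removes the singularity at $\alpha=1$:
$$R_\alpha(P^*)\le\frac1\alpha\log\frac{\sum_x\sigma a_\alpha u^\alpha}{Z_\alpha}\le1+\frac{3(1+\alpha)}\alpha=4+\frac3\alpha.$$
This is at most 12 when $\alpha\ge3/8$.

(II): *Orders $\alpha<3/8$.* Put $A=2^{(1+\alpha)T_i(t)}$, so that $Z_\alpha\le2^{1+\alpha}A$ by Lemma 2. Let $e_j=\sum_{x\in\mathcal X_j}p\,w_i^{\alpha-1}$. By Jensen's inequality and Proposition 2,
$$\sum_je_j=Z_i\,\mathbb E_{\mu_{\alpha_i}}\big[w_i^{\alpha-\alpha_i}\big]\ge2^{f(\alpha_i)+(\alpha-\alpha_i)f'(\alpha_i)}=A.$$
Since $p=\sigma w_ja_j=\sigma w_ia_i$, the AM–GM inequality gives
$$p\,w_i^{\alpha-1}=\sigma w_j^\alpha a_j^\alpha a_i^{1-\alpha}\le\sigma w_j^\alpha\,a[\alpha q_j+(1-\alpha)q_i].$$
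Summing over $\mathcal X_j$ shows that $e_j\le B_j$.

Suppose $i=k$; the other case is symmetric. We have $T_{k+1}(t)\le h(t)\le T_i(t)+1$. Also $B_j/A=(b_j2^{-T_i(t)})^{1+\alpha}$, which is at most $b_j2^{-T_i(t)}$ whenever the latter is at most 1. So (2) yields
$$\sum_{|j-i|\ge6}\frac{e_j}A\le\sum_{s\ge6}2^{1-s}+\sum_{s\ge5}2^{2-s}=\frac5{16}.$$

Choose $c$ uniform on the at most 11 indices with $|j-i|\le5$. For these, $\tilde q_j\ge q_i/20$, and so $u\le220\,w_i$ on $\mathcal X_j$. As $\alpha<1$,
$$\sum_xp\,u^{\alpha-1}\ge220^{\alpha-1}\cdot\tfrac{11}{16}A\ge220^{\alpha-1}\cdot\tfrac{11}{16}\cdot2^{-(1+\alpha)}Z_\alpha.$$
By (3),
$$R_\alpha(P^*)\le\log220+\frac{1+\alpha+\log(16/11)}{1-\alpha}<11.$$

(III): *All orders.* Let the range exhaust $(0,\infty)$. By compactness, the outputs of the algorithm have a feasible limit point $P^*$. For $0<\alpha<\infty$, $L_\alpha$ is continuous in the channel. Hence $L_\alpha(P^*)\le L_\alpha(P)+\min\{12,4+3/\alpha\}$ for every feasible $P$. Letting $\alpha\to0$ or $\alpha\to\infty$ with $P$ fixed covers the two endpoints. ∎

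Since the constant does not depend on the alphabet, it does not grow with the block length either.

**Corollary 1.** *Let $X^N$ have any distribution on a finite alphabet, and impose a satisfiable distortion constraint $d(X^N,Y^N)\le D$ with probability one. Then one mechanism is within 12 bits in total of the least Arimoto leakage of every order. Likewise, one mechanism is within 12 bits for every Sibson order, and in particular within 7 bits for mutual information and 4 bits for maximal leakage.*

*Proof.* Apply Theorem 1 on the support of $X^N$, with $S_y=\{x:d(x,y)\le D\}$ and $\sigma\equiv1$ or $\sigma=p$. ∎

### A. Two counterexamples to approximate invariance

The generalised entropies of [1] also include Hayashi's form [17], $\frac1{1-\alpha}\log\sum_yp(y)\|p_{X|y}\|_\alpha^\alpha$. Theorem 1 does not extend to it, and so it does not extend to that whole class. Nor does it extend to constraints on expected cost. No entropy regret exceeds $\log n$, so the following bounds have the largest possible order.

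**Proposition 3.** *For infinitely many $n$:*

*(a) there are a prior and a hard constraint for which every feasible channel has regret at least $\frac16\log n-1$ for Hayashi's entropy of order $2$ or $\infty$;*

*(b) there are a prior and an expected-cost constraint for which every feasible channel has regret at least $\frac14\log n-\log\log n$ for Shannon entropy or min-entropy.*

*Proof.* Let $D\ge2$ be an integer.

(a) We use unnormalised weights. A secret $x_0$ has weight 1. There are $D^2$ groups of $D^4$ ordinary secrets, each of weight $D^{-2}$. Each group has an output permitted for its members and for $x_0$. One further output is permitted for all ordinary secrets.

At order $\infty$ the aim is to minimise the largest posterior probability. At order 2 it is to minimise $\Gamma=\sum_y\|P_y\|_2^2/\|P_y\|_1$. Suppose a channel puts total weight $W$ on the group outputs. Then some posterior of $x_0$ is at least $1/W$, and $\Gamma\ge W/(D^4+1)$ by Cauchy–Schwarz.

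For comparison, let $x_0$ choose a group uniformly. If ordinary secrets always choose their group, every non-zero posterior is $1/(D^4+1)$. If they do so with probability $D^{-2}$, the group outputs contribute at most $2D^{-2}$ to $\Gamma$, and the last output at most $D^{-2}$. The two regrets therefore sum to at least $\log(D^2/3)$, while $n=D^6+1$.

(b) Let $X$ be uniform on $n=D^4$ secrets, split into blocks of size $D$. Naming the secret costs 0, naming its block costs 1, and a blank output costs 2. The expected cost may not exceed 1.

Always naming the block gives min-entropy $\frac14\log n$. An even mixture of the other two options gives Shannon entropy $\frac12\log n$. A feasible channel that names the secret with probability $\delta$ is blank with probability at most $\delta$. Its min-entropy is at most $-\log\delta$, and its Shannon entropy is at most $(\delta+\frac14)\log n$. The claim follows by separating the cases $\delta\ge1/\log n$ and $\delta<1/\log n$. ∎

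## IV. Beyond the Rényi Family: Guessing and Gain-Based Leakages

In the $g$-leakage model [18], the adversary chooses a gain vector from a bounded set $\mathcal G\subset\mathbb R_+^n$ after seeing $y$. The expected gain is
$$V_F(P)=\sum_yF(P_y),\qquad F(v)=\sup_{g\in\mathcal G}\langle g,v\rangle.$$
We call $F$ a *symmetric gain* if it is non-zero and $\mathcal G$ is closed under permutations of the secrets. Such an $F$ is symmetric, monotone and sublinear on $\mathbb R_+^n$.

The basic example is $\mathrm{top}_l(v)$, the sum of the $l$ largest entries of $v$. It gives the success probability $V_l(P)$ with $l$ guesses. Guesswork is $G(P)=\sum_{l\ge0}(1-V_l(P))$.

**Theorem 2.** *For every prior and hard constraint there is a feasible $P^\dagger$ such that, for all feasible $P$ and all $l\ge0$:*

*A. $V_l(P^\dagger)\le8V_l(P)$;*

*B. $1-V_l(P^\dagger)\ge\frac12(1-V_{4l}(P))$, and hence $G(P^\dagger)\ge G(P)/8$;*

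*C. the Shannon leakage of $P^\dagger$ exceeds that of $P$ by at most $4.5$ bits.*

**Theorem 3.** *Let $\Lambda(n)$ be the least factor such that every instance with at most $n$ secrets has a feasible $P'$ with $V_F(P')\le\Lambda(n)V_F(P)$ for all feasible $P$ and all symmetric gains $F$. Then*
$$\Lambda(n)=\Theta\Big(\frac{\log n}{\log\log n}\Big).$$

*Proof of Theorem 2.* For $m\in[0,1]$, let $\Theta(m)$ be the least value of $\sum_y\lambda_y$ over $\lambda\ge0$ and $v$ with
$$0\le v\le p,\qquad v(\mathcal X)=m,\qquad v(x)\le\lambda(N(x))\ \text{ for all }x.$$
As the value of a linear program, $\Theta$ is continuous and convex. It vanishes only at 0, so it is increasing.

Given $P$ and $l$, choose $\lambda_y\ge0$ with $\mathrm{top}_l(P_y)=l\lambda_y+\sum_x(P(x,y)-\lambda_y)_+$. Taking $v(x)=\sum_y\min\{P(x,y),\lambda_y\}$ shows that
$$V_l(P)\ge l\,\Theta(m)+1-m\quad\text{for some }m\in[0,1].\tag{4}$$

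*The channel.* Put $m_j=2^{j-1}$ for $j\le0$, and write $\tau_j=\Theta(m_j)$. For $j\ge0$ with $m_j<1$, let $m_j'$ be the largest $m\le1$ with $\Theta(m)\le2\tau_j$, and set
$$m_{j+1}=\max\{(1+m_j)/2,\ m_j'\}.$$
Unless $m_{j+1}=1$, we have $\tau_{j+1}\ge2\tau_j$; for $j<0$ this follows from convexity. So the sequence stops at some $m_K=1$, and $\sum_{i\le j}\tau_i\le2\tau_j$ for $j<K$.

Let $(v_j,\tau_j\rho_j)$ attain $\Theta(m_j)$, where $\rho_j$ is a distribution on $\mathcal Y$. Put $u_j=\sup_{i\le j}v_i$ coordinatewise and $p_j=u_j-u_{j-1}$. Then $0\le p_j\le v_j$ and $\sum_jp_j=p$. Let $q^\circ$ be the distribution of Proposition 1 for $\alpha=1$ and $\sigma=p$. Define
$$\tilde\rho_j=\tfrac12(\rho_j+q^\circ),\qquad P^\dagger(x,y)=\sum_jp_j(x)K_{\tilde\rho_j}(y|x).$$
Since $p_j(x)\le2\tau_j\tilde\rho_j(N(x))$, the $j$th summand is at most $2\tau_j\tilde\rho_j(y)$. The summands after the $j$th have total mass at most $1-m_j$. Hence
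$$V_l(P^\dagger)\le2l\sum_{i\le j}\tau_i+1-m_j\qquad\text{for all }j\le K.\tag{5}$$

A. Take $m$ from (4). If $m\le\frac12$, then $V_l(P)\ge\frac12$ and there is nothing to prove. Otherwise $m_j<m\le m_{j+1}$ for some $j\ge0$. If $m\le(1+m_j)/2$, then (5) at $j$ is at most $4l\Theta(m)+2(1-m)$. If not, then $m_{j+1}=m_j'$ and $\tau_{j+1}\le2\tau_j$, so (5) at $j+1$ is at most $8l\Theta(m)+1-m$.

B. Take $m$ from (4) with $4l$ in place of $l$. We may assume $m>0$. Choose $j\le0$ with $m/2\le m_j\le m$. By (5) and convexity,
$$1-V_l(P^\dagger)\ge m_j-4l\tau_j\ge\frac{m_j}m\big(m-4l\Theta(m)\big)\ge\tfrac12\big(1-V_{4l}(P)\big).$$
Now sum over $l$, using $\sum_l(1-V_{4l}(P))\ge G(P)/4$.

C. Let $J$ be the random index of the summand used. For $s\ge1$ we have $\Pr[J\le-s]\le2^{-s}$ and $\Pr[J>s]\le2^{-s-1}$. Put $c_j=2^{j-2}$ for $j\le0$ and $c_j=2^{-j-1}$ for $j\ge1$. Then $\sum_jc_j\le1$ and
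$$\mathbb E\log(1/c_J)=2+\mathbb E(-J)_++\mathbb E(J-1)_+\le3.5.$$
Comparing the law of $Y$ with $\sum_jc_j\tilde\rho_j$ gives
$$I(X;Y)\le I(X,J;Y)\le\mathbb E\log\frac1{c_J\tilde\rho_J(N(X))}\le4.5+\mathbb E\log\frac1{q^\circ(N(X))}.$$
By Proposition 1(b), the last expectation is the least feasible mutual information. ∎

*Proof of Theorem 3.* Write $\mathrm{opt}(F)$ for the minimum of $V_F$ over feasible channels. Steps (I)–(IV) prove the upper bound and (V) proves the lower bound.

(I): *Reduction.* Each map $P\mapsto V_F(P)/\mathrm{opt}(F)$ is convex and continuous. Suppose no channel keeps all of them at most $\Lambda$. By compactness the same is true of finitely many. By the minimax theorem, some convex combination of these exceeds $\Lambda$ on every channel. Absorbing the coefficients into the gains, it suffices to bound $\mathrm{opt}(F)$ when
$$F=\sum_iF_i,\qquad\sum_i\mathrm{opt}(F_i)=1,$$
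for finitely many symmetric gains $F_i$.

Call $v\ge0$ *admissible* if it is supported on some $S_y$. As a function of the unnormalised prior, $\mathrm{opt}(F)$ is sublinear, and at an admissible $v$ it is at most $F(v)$. Let $z$ be the positive part of a subgradient at $p$. Since $F$ is monotone,
$$\mathrm{opt}(F)\le\langle z,p\rangle,\qquad\langle z,v\rangle\le F(v)\ \text{ for all admissible }v.\tag{6}$$

Let $\psi_i(l)=F_i(\mathbf 1_B)/l$, where $|B|=l$. Keeping the $l$ largest entries of $v$ and averaging over their permutations gives
$$\psi_i(l)\,\mathrm{top}_l(v)\le F_i(v).\tag{7}$$
Applied to indicators, (7) shows that $\psi_i$ is non-increasing.

(II): *A common lower profile.* The function $o(l)=\min_PV_l(P)$ is concave and non-decreasing, with $o(0)=0$ and $o(n)=1$. So it gives the partial sums of a non-increasing probability vector $\zeta$.

Following the proof of [1, Lemma 1], sort the columns of an $F_i$-optimal channel and add them to obtain a vector $\pi$. Then $F_i(\pi)\le\mathrm{opt}(F_i)$, and $\pi$ majorises $\zeta$. Schur-convexity gives $F_i(\zeta)\le\mathrm{opt}(F_i)$, and so $F(\zeta)\le1$. Since $\zeta_1\ge1/n$, (6) and (7) imply $z\le n$.

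Let $L=\lceil\log n\rceil$. For $0\le j<L$, define
$$A_j=\{z>2^j\},\qquad E_j=\{2^j<z\le2^{j+1}\},\qquad k_j=\max_y|S_y\cap A_j|.$$
An adversary can guess all of $S_y\cap A_j$, so $o(k_j)\ge p(A_j)$. For any $y$, place the first $|S_y|$ entries of $\zeta$ on $S_y$ in decreasing order of $z$, and call the result $v$. As $\sum_j2^j\mathbf 1_{A_j}\le2z$,
$$\sum_j2^j\,o(|S_y\cap A_j|)\le2\langle z,v\rangle\le2F(\zeta)\le2.\tag{8}$$

(III): *Few levels are crowded.* Fix an integer $r\ge1$, and split the levels $0,\dots,L-1$ into $\lceil L/r\rceil$ windows of at most $r$ consecutive levels. Call $j$ *significant* if $2^jp(E_j)\ge1/r$. For significant $j$, let $j^+$ be the highest significant level in its window. Call $j$ *crowded at $y$* if $|S_y\cap A_j|\ge k_{j^+}$.

A crowded level contributes at least $2^jp(A_{j^+})\ge2^{1-r}/r$ to (8). So at most $r2^r$ levels are crowded at any one $y$.

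(IV): *Splitting $z$ among the gains.* Put
$$z_i=\sum_{j\text{ significant}}\psi_i(k_j)\mathbf 1_{E_j},$$
and let $v\ge0$ be supported on $S_y$. By (7), each crowded level contributes at most $F_i(v)$ to $\langle z_i,v\rangle$.

Now consider the significant levels of one window that are not crowded at $y$. The sets $A_j$ are nested, so these levels together meet $S_y$ in fewer than $k_{j^+}$ secrets. On those secrets $z_i\le\psi_i(k_{j^+})$, because $k_j\ge k_{j^+}$. By (7), these levels contribute at most $F_i(v)$ in total.

Thus $\langle z_i,v\rangle\le QF_i(v)$, where $Q=r2^r+\lceil L/r\rceil$. Summing over the columns of an $F_i$-optimal channel gives $\langle z_i,p\rangle\le Q\,\mathrm{opt}(F_i)$.

Applying (6) to the indicator of a set $S_y\cap A_j$ of size $k_j$ gives $\sum_i\psi_i(k_j)\ge2^j$. So $z\le2\sum_iz_i$ on the significant levels. The other levels contribute at most $2L/r$ to $\langle z,p\rangle$, and the set $\{z\le1\}$ contributes at most 1. Therefore
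$$\mathrm{opt}(F)\le1+2L/r+2Q.$$
Choosing $r=\max\{1,\lceil\frac12\log L\rceil\}$ makes this $O(L/\log L)$.

(V): *Lower bound.* Fix integers $D,\ell\ge2$. For $1\le j\le\ell$, row $j$ consists of $D^{2j}$ secrets, each of unnormalised weight $D^{-j}$. Split every row equally among $D$ columns. A secret may reveal either its row or its column. Let
$$l_j=D^{2j-1},\qquad F_0(v)=\max_jD^{-j}\,\mathrm{top}_{D^{2j}}(v).$$

Always revealing the row gives $V_{l_j}=\sum_{i<j}D^i+l_j\sum_{i\ge j}D^{-i}\le4D^{j-1}$.

If the column is always revealed, each output has $\mathrm{top}_{D^{2j}}\le\sum_{i\le j}D^{i-1}+D^{j-1}\le3D^{j-1}$. Hence $V_{F_0}\le3$.

Now take any feasible channel, and let $\lambda_j$ be the fraction of the weight of row $j$ that it sends to column outputs. Then $V_{l_j}\ge\lambda_jD^j$ and $V_{F_0}\ge\sum_j(1-\lambda_j)$. If some $\lambda_j\ge\frac12$, the channel loses a factor of at least $D/8$ against $l_j$ guesses. Otherwise it loses at least $\ell/6$ against $F_0$.

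With $\ell=D$ there are at most $2D^{2D}$ secrets. The largest $D$ with $2D^{2D}\le n$ is of order $\log n/\log\log n$. ∎

*Remark.* Theorems 1 and 2 cannot be met by one channel, whatever the constants. Take $\ell=D^3$ in (V). Revealing the column gives $\sum_y\|P_y\|_2=D^2$, whereas a channel with all $\lambda_j<\frac12$ has $\sum_y\|P_y\|_2\ge D^3/2$. So every channel loses a factor of at least $D/8$ for some $V_l$, or at least $2\log(D/2)$ bits of Arimoto entropy of order 2.

## V. Numerical Illustrations

Two examples, both evaluated in closed form, show what is lost by optimising a single measure.

In the first there are $D$ groups, each with $D^2$ light secrets of weight 1 and one heavy secret of weight $D$. Every group has its own output, and one more output is permitted for the heavy secrets. The uniform distribution on the group outputs satisfies the condition in Proposition 1(a) at $\alpha=1$, so naming the group is Shannon-optimal. Its unnormalised one-guess success is $D^2$. Sending the heavy secrets to the extra output achieves $2D$, so the min-entropy regret is at least $\log(D/2)$.

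In the second there are $D$ groups, each with $D$ light secrets of weight 1 and one heavy secret of weight 2. This time the extra output is permitted for the light secrets. Any use of it increases $V_1$, so naming the group is the unique min-entropy optimum. Comparison with the channel that sends all light secrets to the extra output shows a Shannon regret of at least $\frac{2D}{D+2}\log D-\log(D+1)$.

| Regret in bits | $n\approx2^{30}$ | $n\approx2^{60}$ | $n\approx2^{120}$ |
|---|---|---|---|
| Shannon optimum, in min-entropy (first example) | $\ge9$ | $\ge19$ | $\ge39$ |
| Min-entropy optimum, in Shannon entropy (second example) | $\ge14.9$ | $\ge29.9$ | $\ge59.9$ |
| Theorem 1, in min-entropy (any instance) | $\le4$ | $\le4$ | $\le4$ |
| Theorem 1, in Shannon entropy (any instance) | $\le7$ | $\le7$ | $\le7$ |

## VI. Conclusion and Future Work

Under any hard constraint, a designer who does not know the attacker's Rényi order, or the attacker's number of guesses, loses only a constant. A designer who knows only that the attacker's gain is symmetric loses a factor of $\Theta(\log n/\log\log n)$ in the worst case. With Hayashi's conditioning or an expected-cost budget, the loss can be a constant fraction of the secret's bits.

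We have not optimised the constants 12 and 8, and their best values are open. The channels of Theorems 1 and 2 are built from solutions of convex programs, but we have not analysed running times. The channel of Theorem 3 comes from a minimax argument, and an efficient construction for it would be of interest.

## References

[1] MHR. Khouzani and P. Malacaria, "Generalised entropies and metric-invariant optimal countermeasures for information leakage under symmetric constraints," *IEEE Trans. Inf. Theory*, 2019. arXiv:1811.09652.

[2] MHR. Khouzani and P. Malacaria, "Leakage-minimal design: Universality, limitations, and applications," *IEEE CSF*, 2017.

[3] T. van Ommen, W. M. Koolen, T. E. Feenstra and P. D. Grünwald, "Robust probability updating," *Int. J. Approx. Reasoning*, 2016.

[4] J. Liao, O. Kosut, L. Sankar and F. P. Calmon, "Tunable measures for information leakage and applications to privacy-utility tradeoffs," *IEEE Trans. Inf. Theory*, 2019.

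[5] A. C. Reed and M. K. Reiter, "Optimally hiding object sizes with constrained padding," arXiv:2108.01753.

[6] S. Simon, C. Petrui, C. Pinzón and C. Palamidessi, "Minimizing information leakage under padding constraints," arXiv:2209.04379.

[7] J. Mo and J. Walrand, "Fair end-to-end window-based congestion control," *IEEE/ACM Trans. Netw.*, 2000.

[8] I. Csiszár, J. Körner, L. Lovász, K. Marton and G. Simonyi, "Entropy splitting for antiblocking corners and perfect graphs," *Combinatorica*, 1990.

[9] J. Cardinal, S. Fiorini and G. Joret, "Tight results on minimum entropy set cover," *Algorithmica*, 2008.

[10] J. Cardinal and C. Dumeunier, "Set covering problems with general objective functions," arXiv:0802.2184.

[11] Yu. A. Brudnyi and N. Ya. Krugljak, *Interpolation Functors and Interpolation Spaces I*, North-Holland, 1991.

[12] A. Goel and I. Post, "One tree suffices: A simultaneous O(1)-approximation for single-sink buy-at-bulk," arXiv:1004.2291.

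[13] K. Patton, M. Russo and S. Singla, "Submodular norms with applications to online facility location and stochastic probing," arXiv:2310.04548.

[14] S. Arimoto, "Information measures and capacity of order α for discrete memoryless channels," in *Topics in Information Theory*, 1977.

[15] R. Sibson, "Information radius," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, 1969.

[16] I. Issa, A. B. Wagner and S. Kamath, "An operational approach to information leakage," *IEEE Trans. Inf. Theory*, 2020.

[17] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inf. Theory*, 2011.

[18] M. S. Alvim, K. Chatzikokolakis, C. Palamidessi and G. Smith, "Measuring information leakage using generalized gain functions," *IEEE CSF*, 2012.
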